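\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Endpoint estimates for martingale transforms]{Endpoint estimates for martingale transforms of L\'evy processes on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applebaum and Ba\~nuelos attached to every L\'evy process on a Lie group a class of operators, with coefficients depending on time and position, whose $L^p$ norms are at most $p^*-1$. This paper treats the endpoint $p=1$. For symmetric central processes the operators map $L\sqrt{\log L}$ into weak $L^1$ with an absolute constant. This is optimal already on the circle, so weak type $(1,1)$ fails. For arbitrary symmetric processes the estimate holds with an extra factor $\sqrt{\log\log L}$, and some extra factor is necessary. Without symmetry the optimal class is $L\log L$. For Brownian motion on $\R^n$ the best weak type $(1,1)$ constant has exact order $\sqrt n$, and it is unbounded in $n$ even for multipliers of Laplace transform-type.
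\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Burkholder's sharp inequality for martingale transforms \cite{Bur84} gives $L^p$ bounds for operators which are conditional expectations of such transforms. The L\'evy multipliers on $\R^n$ of \cite{BBB,BB} arise in this way. Applebaum and Ba\~nuelos \cite{AB} extended the construction to every L\'evy process on a Lie group $G$. They transform the Brownian part by a matrix $A(s,x)$ and the jumps by a function $\psi(s,x,\tau)$. Their main result \cite[Theorem 3.3]{AB} is that the resulting operators satisfy
\begin{equation}\label{AB}
\|S_{A,\psi}f\|_p\le(p^*-1)\|f\|_p,\qquad 1<p<\infty,\quad p^*=\max\{p,\tfrac p{p-1}\},
\end{equation}
when $\|A\|\vee\|\psi\|\le1$. The constant is sharp, but the range is open at $p=1$. Martingale transforms are of weak type $(1,1)$, but conditional expectation is not bounded on weak $L^1$.

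Yano's extrapolation \cite{Yano} turns \eqref{AB} into an estimate on $L\log L$, and Os\c{e}kowski \cite{Ose} found sharp logarithmic inequalities for L\'evy multipliers. For Brownian motion on $\R^n$, Perlmutter \cite{Per} showed that the operators are of Calder\'on--Zygmund type. This gives weak type $(1,1)$ with a constant depending on $n$. Recently Ouyang, Spector and Stockdale \cite{OSS} used partial balayage to obtain a dimension-free weak type bound for the Riesz transforms. Ba\~nuelos, Hormozi and Volberg \cite{BHV} then proved weak type $(1,1)$, with the sharp constant $2$, for the L\'evy multipliers on $\R^n$, and treated time-independent multipliers on compact groups. In those results the coefficients depend neither on time nor on position.

Here we study the endpoint for the whole class in \eqref{AB}. For a nondecreasing $\omega:[0,\infty)\to[1,\infty)$ consider the inequality
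\begin{equation}\label{W}
\lambda\,\big|\{|S_{A,\psi}f|>\lambda\}\big|\le C\int_G|f|\,\omega\Big(\frac{|f|}\lambda\Big)dx,\qquad f\in L^2(G),\ \lambda>0.
\end{equation}
Weak type $(1,1)$ is the case $\omega=1$, and extrapolation gives $\omega(t)=\log(e+t)$. Our main result, Theorem \ref{main}, halves the power of the logarithm. It gives \eqref{W}, with an absolute constant and on every Lie group, for
\begin{align*}
\omega_1(t)&=\sqrt{\log(e+t)}&&\text{if the process is symmetric and central,}\\
\omega_2(t)&=\sqrt{\log(e+t)\log\log(e^e+t)}&&\text{if the process is symmetric.}
\end{align*}
The first case contains all symmetric processes on $\R^n$, as well as Brownian motion and its subordinates on compact groups. In that case the weak $(p,p)$ norm grows at most like $\sqrt{p^*-1}$ as $p\downarrow1$ (Corollary \ref{weakp}). Neither the conclusion nor the hypotheses can be improved in the obvious ways. The weight $\omega_1$ is optimal for a single operator on the circle (Theorem \ref{circle}). Without symmetry the weight $\log(e+t)$ is optimal (Theorem \ref{nonsym}). With symmetry but without centrality, $\omega_1$ does not suffice (Theorem \ref{noncentral}). We do not determine the exact factor between $\omega_1$ and $\omega_2$ in this last case, nor the optimal weight for central processes which are not symmetric.

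The paper proceeds as follows. In \S2 we recall the operators and some facts about symmetric semigroups. In \S3 we prove the main theorem. The idea is to estimate the gradient of $P_sf$ by entropy, which costs the square root of a logarithm, and the gradient of the dual function by a weighted energy, which is small once an exceptional set is removed. In \S4 we construct the examples on compact groups. In \S5 we return to Brownian motion on $\R^n$. We show that the best weak type $(1,1)$ constant is of order $\sqrt n$ (Theorem \ref{sqrtn}). We also show that time dependence alone destroys the dimension-free bound of \cite{BHV} (Theorem \ref{laplace}).

\vspace{5pt}
{\bf Notation.} The letters $C,c$ denote positive absolute constants. Right Haar measure is written $dx$ or $|\cdot|$, and has mass one on compact groups. We put $\langle f,g\rangle=\int fg\,dx$, $\delta_\tau f(x)=f(x\tau)-f(x)$ and $\T=\R/2\pi\Z$.

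\section{Preliminaries}

\subsection{L\'evy processes and their operators}
Let $p_t$ be the laws of a L\'evy process on $G$ and $P_tf(x)=\int f(x\tau)p_t(d\tau)$. Let $\nu$ be the L\'evy measure. Let $\frac12\sum Y_i^2$ be the diffusion part of the generator, where the $Y_i$ are left invariant vector fields. Set $\nabla_Y=(Y_1,\dots,Y_n)$ and
$$|Df|^2=|\nabla_Yf|^2+\int_G|\delta_\tau f|^2\nu(d\tau).$$
The operator $S=S_{A,\psi}$ of \cite{AB} is given by
\begin{equation}\label{def}
\langle Sf,g\rangle=\int_0^\infty\!\!\int_G\Big[A\nabla_YP_sf\cdot\nabla_YP_sg+\int_G\psi\,\delta_\tau P_sf\,\delta_\tau P_sg\,\nu(d\tau)\Big]dx\,ds.
\end{equation}
We always assume $\|A\|\vee\|\psi\|\le1$. The coefficients may be complex and merely measurable. Since
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_G|DP_sf|^2dx\,ds\le\|f\|_2^2,
\end{equation}
$S$ is a contraction on $L^2$. For the same reason, almost everywhere convergence of the coefficients implies strong convergence of the operators. By Fatou's lemma, a uniform estimate \eqref{W} therefore holds for measurable coefficients as soon as it holds for continuous ones, or for those vanishing near $s=0$.

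The process is \emph{symmetric} if each $p_t$ is invariant under inversion, and \emph{central} if each $p_t$ is invariant under conjugation. In the symmetric case $\nu$ is symmetric and $P_t=e^{-tL}$ with $L\ge0$ self-adjoint. The Dirichlet form of $L$ is $\frac12\int|Df|^2$; see \cite{App}. We use the standard calculus of Dirichlet forms \cite[Chapter I]{BH}, namely the chain rule and the identity
\begin{equation}\label{var}
\int_0^tP_r\big(|DP_{t-r}h|^2\big)dr=P_t(h^2)-(P_th)^2,\qquad h\in L^2\text{ real}.
\end{equation}

\subsection{Maximal and square functions}
Let the process be symmetric. Put
$$h^*=\sup_{t>0}|P_th|,\quad \mathcal Mh=\sup_{t>0}\frac1t\int_0^tP_s|h|\,ds,\quad \G(h)^2=\int_0^\infty t|\partial_tP_th|^2dt.$$
The theorems of Rota and Stein \cite[Chapters III, IV]{Stein} and of Hopf, Dunford and Schwartz \cite[VIII.7]{DS} give
\begin{equation}\label{stein}
\|h^*\|_p\le\frac p{p-1}\|h\|_p\quad(1<p<\infty),\qquad \lambda|\{\mathcal Mh>\lambda\}|\le C\|h\|_1 .
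\end{equation}
The spectral theorem gives $\|\G(h)\|_2\le\|h\|_2$. We also need two bounds with polynomial dependence on $p^*$. They follow by Cowling's method \cite{Cow}.

\begin{lemma}\label{poly}
We have $\|\sup_t|t\partial_tP_th|\|_p\le C(p^*)^2\|h\|_p$ for $1<p<\infty$, and $\|\G(h)\|_p\le Cp^2\|h\|_p$ for $2\le p<\infty$.
\end{lemma}

\begin{proof}
Set $L^{i\gamma}=0$ on $\ker L$. Then $L^{i\gamma}=S_{aI,a}$ with $a(s)=(2s)^{-i\gamma}/\Gamma(1-i\gamma)$. So the complex form of \eqref{AB} gives $\|L^{i\gamma}\|_{p\to p}\le p^*/|\Gamma(1-i\gamma)|$. Interpolate between $L^2$ and $L^{2p^*}$, and use duality if $p<2$. This yields
$$|\Gamma(1-i\gamma)|\,\|L^{i\gamma}\|_{p\to p}\le2p^*|\Gamma(1-i\gamma)|^{1/p^*}\le Cp^*e^{-|\gamma|/p^*}.$$
Now $tLP_th=\frac1{2\pi}\int_\R\Gamma(1-i\gamma)t^{i\gamma}L^{i\gamma}h\,d\gamma$. By Plancherel's theorem in $\log t$, we also have $\G(h)^2=\frac1{2\pi}\int_\R|\Gamma(1-i\gamma)L^{i\gamma}h|^2d\gamma$. Both claims follow from Minkowski's inequality.
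\end{proof}

\section{Endpoint estimates for the projections}

In this section the process is symmetric. We fix $\lambda>0$ and $t_0>0$, and assume that $A$ and $\psi$ vanish for $s<t_0$. No constant will depend on $t_0$. We take $0\le f\in L^1\cap L^\infty$ and a real $g\in L^2$ with $|g|\le1$, and write
$$u_s=P_sf,\qquad U_s=(u_s-\lambda)_+,\qquad w_s=P_sg.$$
We say that $f$ has \emph{height} $H\ge2$ if $f\le e^H\lambda$. In that case we put $p=1+1/H$ and $q=H+1$, so that
\begin{equation}\label{height}
\|f\|_p^p\le e\lambda^{p-1}\|f\|_1 .
\end{equation}
We also choose an integer $K$ such that $m=2^K$ satisfies $H^7\le m<2H^7$, and put $t_i=2^{i/m}t_0$. Note that $t_{i+m}=2t_i$.

\subsection{A maximal inequality}
For the heat semigroup on $\R^n$, sharper results than the next lemma are proved in \cite{SS,WYZ}. We need it for all symmetric processes.

\begin{lemma}\label{max}
If $f$ has height $H$, then $\lambda|\{f^*>\lambda\}|\le C(\log H)^2\|f\|_1$.
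\end{lemma}

\begin{proof}
We have $f^*\le\sup_{i\in\Z}u_{t_i}+m^{-1}\sup_t|t\partial_tu_t|$. By Lemma \ref{poly}, \eqref{height} and Chebyshev's inequality in $L^p$, the last term exceeds $\alpha=\lambda/2$ only on a set of measure at most $C\|f\|_1/\lambda$. So it suffices to estimate the measure of $\{\sup_iv_i\ge\alpha\}$, where $v_i=u_{t_i}\wedge\alpha$.

For an interval of integers $I=[j,i]$ put $F_I=v_i-P_{t_i-t_j}v_j$. Then $0\le F_I\le\alpha$ and $\|F_I\|_1=\|v_i\|_1-\|v_j\|_1$. For non-overlapping intervals it follows that $\sum\|F_I\|_1\le\|f\|_1$ and $\sum\|F_I\|_2^2\le\alpha\|f\|_1$. Let $Q_k^2=\sum(F_I^*)^2$, the sum being over all intervals $I=[l2^k,(l+1)2^k]$, $l\in\Z$. By \eqref{stein}, $\|Q_k\|_2^2\le4\alpha\|f\|_1$.

Given $i$, take $j\in m\Z$ with $j+m\le i<j+2m$. Then $[j,i]$ is a union of consecutive dyadic intervals of distinct lengths at most $m$. Telescoping gives
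$$v_i\le P_{t_i-t_j}v_j+\sum_{k=0}^KQ_k.$$
Here $t_i-t_j\in[t_j,3t_j]$ and $P_rv_j\le u_{t_j+r}$. Comparing $P_{t_i-t_j}v_j$ with the mean of $P_rv_j$ over $[t_j,3t_j]$, we get
$$P_{t_i-t_j}v_j\le2\mathcal Mf+N_j,\qquad N_j=\int_{t_j}^{3t_j}|LP_rv_j|\,dr.$$
Since $x^2e^{-2x}\le1-e^{-2x}$ for $x\ge0$, the spectral theorem gives
$$\tfrac14\|N_j\|_2^2\le\|v_j\|_2^2-\|P_{t_j}v_j\|_2^2\le\|v_j\|_2^2-\|v_{j+m}\|_2^2+2\alpha\|F_{[j,j+m]}\|_1 .$$
Hence $\sum_{j\in m\Z}\|N_j\|_2^2\le12\alpha\|f\|_1$. Thus $\sup_iv_i\le2\mathcal Mf+Q$ for a function $Q$ with $\|Q\|_2^2\le CK^2\alpha\|f\|_1$. The lemma follows from \eqref{stein} and Chebyshev's inequality.
\end{proof}

\subsection{Entropy and weighted energy}
For a nondecreasing function $\beta:[\lambda,\infty)\to[1,\infty)$ define
$$\mathcal H_\beta=1+\int_\lambda^{\lambda\vee\|f\|_\infty}\frac{dr}{r\beta(r)},\qquad W_\beta=\int_{t_0}^\infty\!\!\int_GU_s\,\beta(u_s)\,|Dw_s|^2dx\,ds .$$
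We write $W$ for $W_\beta$ when $\beta=1$. In that case $\mathcal H_\beta\le H+1$ for $f$ of height $H$.

\begin{lemma}\label{split}
$|\langle Sf,g\rangle|\le C(\lambda\|f\|_1)^{1/2}\|g\|_2+C(\mathcal H_\beta\|f\|_1W_\beta)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\theta\ge0$ be bounded and nonincreasing on $[0,\infty)$, and let $\Phi(t)=\int_0^t(t-r)\theta(r)dr$. Then $(a-b)(\Phi'(a)-\Phi'(b))\ge\theta(a\vee b)(a-b)^2$. Put $M=u_s(x)\vee u_s(x\tau)$. Integrating $\frac d{ds}\int\Phi(u_s)=-\langle Lu_s,\Phi'(u_s)\rangle$ in $s$ gives
\begin{equation}\label{ent}
\int_0^\infty\!\!\int_G\Big[\theta(u_s)|\nabla_Yu_s|^2+\int_G\theta(M)|\delta_\tau u_s|^2\nu(d\tau)\Big]dx\,ds\le2\|f\|_1\int_0^{\|f\|_\infty}\theta(r)\,dr .
\end{equation}
We split the jump term in \eqref{def} according as $M\le2\lambda$ or $M>2\lambda$. We split the gradient term in the same way, with $M=u_s(x)$.

On $\{M\le2\lambda\}$ use Cauchy--Schwarz, \eqref{ent} with $\theta=\one_{[0,2\lambda]}$, and \eqref{energy} for $g$. This gives the first term.

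On $\{M>2\lambda\}$ use Cauchy--Schwarz with the weight $\theta(M)$, where $\theta(r)=1/(r\beta(r))$ for $r\ge\lambda$ and $\theta$ is constant on $[0,\lambda]$. By \eqref{ent}, the factor containing $u_s$ is at most $(2\mathcal H_\beta\|f\|_1)^{1/2}$. For the other factor note that
$$1/\theta(M)\le2(M-\lambda)\beta(M)\le2\big(U_s\beta(u_s)\big)(x)+2\big(U_s\beta(u_s)\big)(x\tau).$$
Haar measure is right invariant and $\nu$ is symmetric. So the two terms on the right have the same integral against $|\delta_\tau w_s|^2dx\,\nu(d\tau)$, and the factor containing $w_s$ is at most $(4W_\beta)^{1/2}$.
\end{proof}

\subsection{Central processes}
If the process is central, then $P_r$ commutes with right translations. Hence it commutes with $Y_i$ and $\delta_\tau$, and $|DP_rh|^2\le P_r(|Dh|^2)$. Inserting this in \eqref{var} gives the reverse Poincar\'e inequality, as in \cite[\S4.7]{BGL}:
\begin{equation}\label{rev}
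s|Dw_s|^2\le P_s(g^2).
\end{equation}

\begin{lemma}\label{central}
Let $g$ vanish on $\{f^*>\lambda\}$. Then, for $\kappa>0$,
\begin{equation}\label{fru}
\int_0^\infty\langle P_{\kappa s}U_s,g^2\rangle\frac{ds}s\le\log(1+\kappa)\|f\|_1 .
\end{equation}
If the process is central, it follows that $W\le\|f\|_1$.
\end{lemma}

\begin{proof}
Let $v_s=u_s\wedge\lambda$. The function $v_{(1+\kappa)s}-P_{\kappa s}v_s$ is nonnegative. It equals $P_{\kappa s}U_s$ wherever $f^*\le\lambda$. Hence $\langle P_{\kappa s}U_s,g^2\rangle\le\|v_{(1+\kappa)s}\|_1-\|v_s\|_1$. Since $\|v_s\|_1$ is nondecreasing and at most $\|f\|_1$, Frullani's integral gives \eqref{fru}. The last claim follows from \eqref{rev} and the case $\kappa=1$.
\end{proof}

\subsection{Symmetric processes}
Without centrality \eqref{rev} is not available. We replace it by a stopping time argument. This uses a variant of the filling scheme of Chacon and Ornstein \cite{CO} and Rost \cite{Rost}, a discrete relative of the balayage in \cite{BHV,OSS}.

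\begin{lemma}\label{fill}
Let $f$ have height $H$, and let $b\ge0$ be bounded and measurable. There is a function $\mu$ with $0\le\mu\le b$ and $\|\mu\|_1\le\|f\|_1$ such that
$$W\le C\Big(\|f\|_1+\log H\int_G\mu\,\G(g)^2dx+H^{-2}\lambda\|g\|_2^2\Big)$$
whenever $g$ vanishes on $\{f^*>\lambda\}\cup\{\mu=b\}$.
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Put $y_0=u_{t_0}$ and, for $i\ge0$,
$$d_i=\min\Big\{y_i,\ \lambda-(u_{t_i}-y_i),\ b-\sum_{j<i}d_j\Big\},\quad z_i=y_i-d_i,\quad y_{i+1}=P_{t_{i+1}-t_i}z_i.$$
By induction, $d_i\ge0$, $z_i\ge0$ and $0\le u_{t_i}-z_i\le\lambda$. The function $\mu=\sum_id_i$ satisfies $\mu\le b$ and $\|\mu\|_1\le\|f\|_1$. At a point where $z_i>0$, either $u_{t_i}>\lambda$ or $\mu=b$. Hence $gz_i=0$. Moreover $U_s\le P_{s-t_i}z_i$ for $s\ge t_i$. Therefore $W\le2W'+2W''$, where
\begin{align*}
W'&=\sum_{i\ge0}\int_{t_i}^{t_{i+1}}\big\langle P_{s-t_i}z_i,|Dw_{2t_i-s}|^2\big\rangle ds,\\
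W''&=\sum_{i\ge0}\int_{t_i}^{t_{i+1}}\big\langle P_{s-t_i}z_i,|D(w_s-w_{2t_i-s})|^2\big\rangle ds.
\end{align*}

\emph{The term $W'$.} Let $(X_i)_{i\ge0}$ be the Markov chain with transition operators $P_{t_{i+1}-t_i}$, started with density $y_0/\|f\|_1$. Using independent uniform variables, let $\sigma$ be the first $i$ at which a coin of success probability $d_i(X_i)/y_i(X_i)$ succeeds. Let $\E_i$ denote conditional expectation given the chain and the uniform variables up to step $i$. The transition operators are symmetric. So, by induction, $X_i$ has density $z_i/\|f\|_1$ on $\{\sigma>i\}$ and density $d_i/\|f\|_1$ on $\{\sigma=i\}$. In particular $g(X_i)=0$ almost surely on $\{\sigma>i\}$.

Apply \eqref{var} with $t=t_{i+1}-t_i$ and $h=w_{2t_i-t_{i+1}}$. We obtain
$$W'=\|f\|_1\sum_{i\ge0}\E\Delta_i^2,\qquad\Delta_i=(\E_{i+1}-\E_i)\big[\one_{\{\sigma>i\}}g(X_{i+m})\big].$$
We may insert the indicator of $\{\sigma\le i+m\}$ and then condition at time $\sigma$. This gives
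$$\Delta_i=(\E_{i+1}-\E_i)\xi_i,\qquad\xi_i=\one_{\{i<\sigma\le i+m\}}\,w_{t_{i+m}-t_\sigma}(X_\sigma).$$
Let $V=\sum_{i\ge0}|\xi_{i+1}-\xi_i|$. The nonzero times $t_{i+m}-t_\sigma$ occurring in $\xi_i$ increase with $i$ and lie in $[t_\sigma/(2m),t_\sigma]$. Since $|w_r|\le1$, Cauchy--Schwarz gives
$$V\le\one_{\{\sigma<\infty\}}\big(4+\sqrt{\log(2m)}\,\G(g)(X_\sigma)\big).$$
Consider the martingale $M_k=\sum_{i<k}\Delta_i$. Almost surely $\xi_i=0$ for large $i$. So summation by parts and Doob's inequality yield
$$\|M_k\|_2^2=\E\sum_{i<k}\xi_i\Delta_i\le\E\big[V\max_{j\le k}|M_j|\big]\le2\|V\|_2\|M_k\|_2.$$
Letting $k\to\infty$ we get
$$W'\le4\|f\|_1\E V^2\le C\|f\|_1+C\log H\int_G\mu\,\G(g)^2dx.$$

\emph{The term $W''$.} Let $J_i=[2t_i-t_{i+1},t_{i+1}]$ and $\dot w_r=\partial_rw_r$. The intervals $J_i$ have bounded overlap, and $\int_{J_i}dr/r\le C/m$. For $s\in[t_i,t_{i+1}]$, the difference $w_s-w_{2t_i-s}$ is the integral of $P_{t_{i+1}-s}\dot w_r$ over $r$ in a subinterval of $J_i$. Hence
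$$|D(w_s-w_{2t_i-s})|^2\le\frac Cm\int_{J_i}r\,|DP_{t_{i+1}-s}\dot w_r|^2dr.$$
By \eqref{var},
$$\int_{t_i}^{t_{i+1}}\big\langle P_{s-t_i}z_i,|DP_{t_{i+1}-s}\dot w_r|^2\big\rangle ds\le\langle y_{i+1},\dot w_r^2\rangle\le\langle f^*,\dot w_r^2\rangle .$$
Sum over $i$, and use \eqref{stein}, Lemma \ref{poly}, \eqref{height} and $|g|\le1$. We find
$$W''\le\frac Cm\|f^*\|_p\|\G(g)\|_{2q}^2\le\frac{CH^5}m\|f\|_1^{1/p}\big(\lambda\|g\|_2^2\big)^{1/q}\le CH^{-2}\big(\|f\|_1+\lambda\|g\|_2^2\big).\qedhere$$
\end{proof}

\subsection{The main inequality}
We shall use the following form of duality. Suppose that a set $\Omega$ and a number $I$ satisfy
\begin{equation}\label{dual}
\lambda|\Omega|\le CI,\qquad|\langle Sf,g\rangle|\le CI+C(\lambda I)^{1/2}\|g\|_2,
\end{equation}
for all $g$ as above which vanish on $\Omega$. Let $E=\{|Sf|>\lambda\}\setminus\Omega$, a set of finite measure. Test with the real and imaginary parts of $\one_E\overline{Sf}/|Sf|$. This gives $\lambda|E|\le CI+C(\lambda I|E|)^{1/2}$. Hence $\lambda|\{|Sf|>\lambda\}|\le CI$.

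Now let $H_k=2^k$ and write $f=\sum_{k\ge1}f_k$, a finite sum. Here $f_1=f\one_{\{f\le e^2\lambda\}}$, and for $k\ge2$ the function $f_k$ is the part of $f$ on which $e^{H_{k-1}}\lambda<f\le e^{H_k}\lambda$. Put $\kappa_k=\sqrt{H_k}$ and $\omega=\omega_1$ in the central case. Otherwise put $\kappa_k=\sqrt{H_k\log H_k}$ and $\omega=\omega_2$. In both cases
$$I:=\sum_k\kappa_k\|f_k\|_1\le C\int_Gf\,\omega(f/\lambda)dx,\qquad\sum_k\|f_k\|_1^{1/2}\le CI^{1/2},$$
the latter by Cauchy--Schwarz. By Lemma \ref{max}, the set $\Omega_0=\bigcup_k\{f_k^*>\lambda\}$ satisfies $\lambda|\Omega_0|\le CI$.

In the central case, apply Lemmas \ref{split} and \ref{central} to each $f_k$ and add. This gives \eqref{dual} with $\Omega=\Omega_0$.

In the general case, apply Lemma \ref{fill} successively to $f_1,f_2,\dots$. At the $k$th step take $b_k=(\lambda-\sum_{j<k}\kappa_j\mu_j)/\kappa_k$, and let $\mu_k$ be the resulting function. Then $\bar\mu=\sum_k\kappa_k\mu_k$ satisfies $\bar\mu\le\lambda$ and $\|\bar\mu\|_1\le I$. The set $\Omega_1=\{\bar\mu=\lambda\}$ contains every $\{\mu_k=b_k\}$, and $\lambda|\Omega_1|\le I$. If $g$ vanishes on $\Omega=\Omega_0\cup\Omega_1$, Lemmas \ref{split} and \ref{fill} give
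$$|\langle Sf_k,g\rangle|\le C\kappa_k\|f_k\|_1+C(\lambda\|f_k\|_1)^{1/2}\|g\|_2+C\Big(\kappa_k\|f_k\|_1\int_G\kappa_k\mu_k\G(g)^2dx\Big)^{1/2}.$$
By Cauchy--Schwarz, the last terms add up to at most $C(I\int\bar\mu\,\G(g)^2)^{1/2}\le C(\lambda I)^{1/2}\|g\|_2$. So \eqref{dual} holds again.

Finally, let $t_0\downarrow0$. A general $f\in L^2$ is a linear combination of four nonnegative functions, each an increasing limit of functions in $L^1\cap L^\infty$. We have proved the following.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every symmetric L\'evy process on a Lie group $G$, all measurable $A,\psi$ with $\|A\|\vee\|\psi\|\le1$, all $f\in L^2(G)$ and all $\lambda>0$,
$$\lambda\,|\{|S_{A,\psi}f|>\lambda\}|\le C\int_G|f|\sqrt{\log\Big(e+\frac{|f|}\lambda\Big)\log\log\Big(e^e+\frac{|f|}\lambda\Big)}\,dx.$$
If the process is also central, then
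$$\lambda\,|\{|S_{A,\psi}f|>\lambda\}|\le C\int_G|f|\sqrt{\log\Big(e+\frac{|f|}\lambda\Big)}\,dx.$$
\end{theorem}

\begin{corollary}\label{weakp}
For a symmetric central process and $1<p\le2$,
$$\|S_{A,\psi}f\|_{L^{p,\infty}}\le C\sqrt{p^*-1}\,\|f\|_p .$$
\end{corollary}

\begin{proof}
Apply the $L^2$ bound to $f\one_{\{|f|\le\lambda\}}$ and Theorem \ref{main} to the rest of $f$. Then use $\omega_1(t)\le C(p-1)^{-1/2}t^{p-1}$ for $t\ge1$.
\end{proof}

\begin{remark}\label{yano}
For any process, \eqref{AB}, \eqref{height} and Young's inequality give $|\langle Sf_k,g\rangle|\le CH_k\|f_k\|_1+\lambda\|g\|_2^2/(4H_k)$. Summing over $k$ and testing as above gives \eqref{W} with $\omega(t)=\log(e+t)$. This is the extrapolation bound mentioned in \S1.
\end{remark}

\section{Compact groups: optimality}

\subsection{The circle}
Let $X$ be a product of $d$ closed subgroups of $\T$, each with at least three elements. For $0\le a\le1$ let $\rho_a(x)=\prod_{i=1}^d(1+a\cos x_i)$. Take $M=\lceil\exp(e^{-12}d)\rceil$ independent uniform points $\xi_j\in X$. For a function $h$ on $X$ put $\widetilde h=M^{-1}\sum_jh(\cdot-\xi_j)$. Note that $\|\widetilde\rho_1\|_1=1$ and $0\le\widetilde\rho_1\le2^d$.

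\begin{lemma}\label{riesz}
If $b^2\le2e^{-12}$, then $\E\|\widetilde\rho_b\|_2^2\le2$. If $e^{-4}\le a\le e^{-3}$ and $h$ is a vector-valued function with $|h|\le\rho_a$, then $\E\|\widetilde h\|_1\ge\|h\|_1-Ce^{-cd}$.
\end{lemma}

\begin{proof}
The first claim follows from $\E\|\widetilde\rho_b\|_2^2\le1+(1+b^2/2)^d/M$. For the second, any vectors $h_j$ satisfy
$$\Big|\sum_jh_j\Big|\ge2\max_j|h_j|-\sum_j|h_j|\ge\sum_j|h_j|-2\sum_{j\ne k}\sqrt{|h_j||h_k|}.$$
So $\E\|\widetilde h\|_1\ge\|h\|_1-2M(\int\sqrt{\rho_a})^2$. Since $\sqrt{1+x}\le1+x/2-x^2/16$ on $[-1,1]$, we have $(\int\sqrt{\rho_a})^2\le\exp(-da^2/16)\le\exp(-e^{-11}d)$.
\end{proof}

For each large $d$ choose distinct odd primes $q_0,\dots,q_d$ with $q_0>2\pi\sqrt d$, using disjoint sets of primes for different $d$. Let $Z_d$ be the product of the subgroups of $\T$ of these orders. Write its points as $(x,y)$, where $y$ is the coordinate of order $q_0$. Fix a value $\eta$ of that coordinate in $[d^{-1/2},2d^{-1/2}]$. Let $\nu_d$ be the following symmetric L\'evy measure on $Z_d$. For each $i=1,\dots,d$, at rate one, add a uniform element $\zeta$ to $x_i$ and add $\e\eta$ to $y$, where $\e$ is a uniform sign.

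Take $f_d(x,y)=\widetilde\rho_1(x)$, so that $u_s=\widetilde\rho_a$ with $a=e^{-s}$. On the jump just described put
$$\psi_d=\one_{[3,4]}(s)\,\e\cos y\,\sgn\big(u_s(x+\zeta e_i)-u_s(x)\big).$$
Let $\gamma_s(x)=\sum_i\E_\zeta|u_s(x)-u_s(x-\zeta e_i)|$. Averaging over $\e$ in \eqref{def} and changing variables, we find
\begin{align*}
Sf_d&=\sin\eta\int_3^4P_s(\gamma_s\sin y)\,ds=d\sin\eta\,\sin y\,F(x),\\
F&=\frac1d\int_3^4e^{-sd(1-\cos\eta)}P_{s\cos\eta}\gamma_s\,ds .
\end{align*}
The functions $h=\rho_a-\rho_a(\cdot-\zeta e_i)$ satisfy $|h|\le\rho_a$ and $\E_\zeta\|h\|_1\ge a/2$. So Lemma \ref{riesz} gives $\E\int F\ge c$. Also $P_{s\cos\eta}\gamma_s\le d\,\widetilde\rho_b$ with $b=e^{-s(1+\cos\eta)}$, and so $\E\int F^2\le2$ for large $d$. By the Paley--Zygmund inequality, some choice of the points $\xi_j$ gives
\begin{equation}\label{big}
\|f_d\|_1=1,\qquad0\le f_d\le2^d,\qquad|\{|Sf_d|>c\sqrt d\}|\ge c.
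\end{equation}

We now combine these examples. Each $Z_d$ is cyclic, so we may regard it as a subgroup of $\T$. Write $\T$ as the sum of an arc and the direct product $\prod_{j\le d}Z_j$. Extend $f_d$ and $\psi_d$ to $\T$ so that they depend only on the $Z_d$ component of the point. After an approximation which preserves \eqref{big}, we may assume that $\psi_d$ is continuous in time and position, vanishes for $s\notin[3,4]$, and is invariant under $Z_j$ for $j<d$. Put
$$\nu=\sum_dR_d\nu_d,\qquad\psi(s,x,\tau)=\psi_d(R_ds,x,\tau)\quad(\tau\in\operatorname{supp}\nu_d),$$
where $R_d\downarrow0$ is chosen inductively and $\nu$ is finite. Consider $S_{0,\psi}f_d$.

The jumps in $Z_j$, $j<d$, contribute nothing, because $P_sf_d$ is invariant under them. The jumps in $Z_j$, $j>d$, contribute at most $\|P_{3/R_{d+1}}(f_d-1)\|_2$ in $L^2$. This is small if $R_{d+1}/R_d$ is small, because the support of $\nu_d$ generates $Z_d$ and the generators commute. The jumps in $Z_d$ contribute the function in \eqref{big}, up to an $L^2$ error which tends to zero with $R_d^{-1}\sum_{j>d}R_j\nu_j(\T)$. So if the $R_d$ decrease fast enough, \eqref{big} holds for the single operator $S_{0,\psi}$ and all large $d$, with a smaller $c$. Then \eqref{W} forces $\omega(2^d)$ to be at least a constant multiple of $\sqrt d$. Also $\|f_d\|_p\le4$ when $d=\lceil1/(p-1)\rceil$. We record the outcome.

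\begin{theorem}\label{circle}
There are a symmetric compound Poisson process on $\T$ and a function $\psi$, continuous in $(s,x)$ and bounded by one, for which \eqref{W} implies $\liminf_{t\to\infty}\omega(t)/\sqrt{\log t}>0$. In particular $S_{0,\psi}$ is not of weak type $(1,1)$. Its weak $(p,p)$ norm is at least $c\sqrt{p^*-1}$ for $p$ near $1$.
\end{theorem}

\subsection{Markov chains and finite groups}
Let $(Y,\mathfrak m)$ be a finite set with uniform measure, or a standard finite measure space without atoms. Let $\mathcal J$ be a measure on $Y\times Y$ with both marginals equal to $R\mathfrak m$. It defines a Markov chain with generator $R(T-I)$, where $T$ is doubly stochastic. For $|\psi|\le1$, supported in a bounded time interval, define $S$ by
\begin{equation}\label{chain}
\langle Sf,g\rangle=\int_0^\infty\!\!\int\psi(s,x,y)\big(P_sf(y)-P_sf(x)\big)\big(P_sg(y)-P_sg(x)\big)\,d\mathcal J\,ds .
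\end{equation}

\begin{lemma}\label{transfer}
Suppose that \eqref{W} holds with one constant $C_0$ for all compound Poisson processes on finite groups and all $\psi$. Then the operator \eqref{chain} satisfies
$$\lambda\,\mathfrak m\{|Sf|>\lambda\}\le C_0\,\omega(\|f\|_\infty/\lambda)\|f\|_1 .$$
If $\mathcal J$ is symmetric, the hypothesis is needed only for symmetric processes.
\end{lemma}

\begin{proof}
Let $Y$ be finite. By Birkhoff's theorem, $Tf(x)=\sum_\tau\nu_0(\tau)f(\tau^{-1}x)$ for a probability $\nu_0$ on the permutation group $G$ of $Y$. If $T$ is symmetric we may symmetrize $\nu_0$. Take the L\'evy measure $R\nu_0$ on $G\setminus\{e\}$. Fix $x_0\in Y$, lift $f$ to $\sigma\mapsto f(\sigma^{-1}x_0)$, and lift $\psi$ to $\psi(s,\sigma^{-1}x_0,\tau^{-1}\sigma^{-1}x_0)$. The operator \eqref{def} then maps the lift of $f$ to the lift of $Sf$, and lifting preserves distributions.

If $Y$ has no atoms, let $\E_k$ be the conditional expectations for a generating, refining sequence of partitions into sets of equal measure. Replace $T$ by $\E_kT\E_k$, $f$ by $\E_kf$, and $\psi$ by its $\mathcal J$-averages over products of cells. This gives finite chains. Their operators are $S_k=\int(P^k_s)^*\E_kB_s\E_kP^k_s\,ds$, where $S=\int P_s^*B_sP_s\,ds$ and $\|B_s\|_{2\to2}\le4R$. The semigroups $P^k_s$ and their adjoints converge strongly, so $S_k\E_kf\to Sf$ in $L^2$.
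\end{proof}

A finite group embeds in a unitary group, and an example can be repeated on every coset. So the next two theorems remain true with connected compact Lie groups in place of finite groups.

\subsection{Processes which are not symmetric}
This example is in the spirit of Burkholder's work on iterated conditional expectations \cite{Bur62}. Let $H$ be even and let $X=\{0,1\}^H$ carry the uniform probability. Let $E_j$ be the average over the first $j$ coordinates, and put $f_0=2^H\one_{\{0\}}$. Then $E_jf_0=2^{H-j}\one_{B_j}$, where $B_j=\{x_{j+1}=\dots=x_H=0\}$. The function
$$h=\sum_{j=1}^H(-1)^j(E_{j-1}-E_j)f_0$$
satisfies $(-1)^{j+1}h\ge2^{H-j}$ on $B_j\setminus B_{j-1}$, a set of measure $2^{j-1-H}$. Let $E'$ be the conditional expectation for the partition of $X$ into $\{0\}$, the union of these sets for odd $j$, and their union for even $j$. Then $E'f_0=f_0$, and $|E'h|\ge H/4$ off the point $0$.

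On $\Z\times X$ consider the chain which jumps at rate one from $(j,x)$ to $(j-1,y)$, with $y$ drawn from $T_j(x,\cdot)$. Here $T_0=E'$, $T_j=E_j$ for $1\le j\le H$, and $T_j=I$ otherwise. Let $N$ be large. Take $\psi=(-1)^j$ on the jumps out of level $j$ when $1\le j\le H$ and $s\le4N$, and $\psi=0$ otherwise. Let $f=\one_{[-4N,-1]}\otimes f_0$ and $g=\one_{\{i\}}\otimes g_0$, where $-3N\le i\le-2N$. For $0\le j\le H$,
$$P_sf(j,\cdot)=\alpha_jE_jE'f_0,\qquad P_sg(j,\cdot)=\beta_jE_jE'g_0.$$
Here $\alpha_j(s)=\Prob(j<\Pi_s\le j+4N)$ and $\beta_j(s)=\Prob(\Pi_s=j-i)$, where $\Pi$ is a Poisson process. With $c_j=\langle E'E_jf_0,g_0\rangle$, formula \eqref{chain} reads
$$\langle Sf,g\rangle=\sum_{j=1}^H(-1)^j\int_0^{4N}\big[\alpha_{j-1}\beta_{j-1}c_{j-1}-(\alpha_{j-1}\beta_j+\alpha_j\beta_{j-1}-\alpha_j\beta_j)c_j\big]ds.$$
Each $\beta_j$ is a gamma density concentrated at $s=|i|+O(\sqrt N)$, where every $\alpha_k$ tends to $1$. So each $\int_0^{4N}\alpha_k\beta_j\,ds$ tends to $1$ as $N\to\infty$. Thus $Sf(i,\cdot)\to E'h$, uniformly in $i$.

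For large $N$ we get $|Sf|>H/8$ on a set of measure at least $N/2$, while $\|f\|_1=4N$ and $f\le2^H$. Time is bounded, so the same holds when $\Z$ is replaced by a sufficiently long cycle. Lemma \ref{transfer} shows that the weight in Remark \ref{yano} is optimal:

\begin{theorem}\label{nonsym}
If \eqref{W} holds with one constant for all L\'evy processes on finite groups and all $\psi$, then $\liminf_{t\to\infty}\omega(t)/\log t>0$.
\end{theorem}

\subsection{Symmetric processes which are not central}
Here we use the unboundedness of the triangular projection \cite{KP}. By Hilbert's inequality, the $K\times K$ matrix with entries $1/(\pi(l-k+\frac12))$ is a contraction. It is therefore an average of orthogonal matrices. By convexity, some orthogonal matrix $O$ satisfies
\begin{equation}\label{tri}
\sum_{l=1}^K\Big(\sum_{k\le l}O_{lk}\Big)^2\ge cK\log^2K .
\end{equation}
Let $b\in\R^K$ have the standard Gaussian law $\gamma$, and put $\zeta=Ob$. Fix a small $\delta>0$. Put $\ell_k=\delta^{2(K+1-k)}$ and $\rho_k=\delta/\ell_k$ for $1\le k\le K$. Also put $\ell_0=1$ and $\ell_{K+1}=1-\sum_{k=1}^K\ell_k$.

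Let $N$ be large and $M=(K+2)N$. We say that $j$, and the edge $(j,j+1)$, lie in block $k$ if $kN\le j<(k+1)N$. Put $c_j=N/\ell_k$ in block $k$, and $c_M=1/N$. The \emph{clock} $J_s$ is the chain on $\{0,\dots,M\}$ which moves up at rate $2c_j$ and down at rate $c_j$, whenever the move is possible. It is reversible for the weights $m_j=2^{j-M}c_M/c_j$, and $m_M=1$.

We couple the clock with $b$ as follows. Whenever an edge in block $k\in\{1,\dots,K\}$ is crossed, in either direction, $b_k$ is replaced by $b_k'=e^{-1/N}b_k+(1-e^{-2/N})^{1/2}g$, where $g$ is a fresh standard Gaussian. While the clock is at $M$, each $\zeta_l$ is resampled at rate $\rho_l$. The resulting chain is symmetric for $\mathfrak m=(m_j)\otimes\gamma$ and has bounded rates. After adding null jumps it fits Lemma \ref{transfer}.

Let $f=\one_{\{j=0\}}/m_0$. Then $\|f\|_1=1$, and $f\le e^{3KN}$ for large $N$. We have $P_sf(j,b)=\Prob_0(J_s=j)/m_j$. For $s\le3$, put $\psi=\sgn(b_k'-b_k)$ on upward jumps in block $k\in\{1,\dots,K\}$. Put $\psi=0$ otherwise. On such a jump $\E[\psi|b']=\phi(b_k')$ and $\E[\psi|b]=-\phi(b_k)$, where
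$$\phi(x)=\E\,\sgn\big(x\sqrt{\tanh(1/2N)}-g\big),\qquad\sqrt N\phi(x)\to x/\sqrt\pi\ \text{ in }L^2(\gamma).$$
Let $\Phi_j(s)=2c_j\Prob_0(J_s=j)-c_{j+1}\Prob_0(J_s=j+1)$ be the net flux across the edge $(j,j+1)$. Then \eqref{chain} gives
\begin{equation}\label{flux}
Sf(M,\cdot)=-\sum_{k=1}^K\ \sum_{j\text{ in block }k}\int_0^3\Phi_j(s)\,(V_{j,s}+V_{j+1,s})\phi(b_k)\,ds .
\end{equation}
Here $V_{j,s}$ is the following contraction of $L^2(\gamma)$. Run the clock from $j$ for time $s$, and apply in chronological order the Markov operators in $b$ which it triggers. Multiply by $\one_{\{J_s=M\}}$ and take the expectation.

Let $N\to\infty$ with $j/N\to k+\theta$, where $0<\theta<1$. The clock is a time change of a random walk with upward probability $2/3$. It leaves $M$ before time $3$ with probability at most $3/N$. The number of crossings of an edge has a geometric tail and mean at most $3+o(1)$. Hence $\int_0^3|\Phi_j|\,ds\le C$ and $\int_0^3\Phi_j\,ds\to1$. By the law of large numbers, the measure $|\Phi_j|\,ds$ concentrates at
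$$s_{k,\theta}=1+\ell_1+\dots+\ell_{k-1}+\theta\ell_k .$$
Likewise, the clock started at $j$ makes $(3+o(1))(1-\theta)N$ crossings in block $k$, and reaches $M$ at time $2-s_{k,\theta}+o(1)$. Each of these crossings multiplies the function $b_k$ by $e^{-1/N}$. Crossings in the other blocks fix it. So, as $s\to s_{k,\theta}$,
$$V_{j,s}b_k\to e^{-3(1-\theta)}\sum_lO_{lk}\,e^{-2(s_{k,\theta}-1)\rho_l}\zeta_l\quad\text{in }L^2(\gamma).$$
As $\delta\to0$, the factor $e^{-2(s_{k,\theta}-1)\rho_l}$ tends to $1$ if $l\ge k$ and to $0$ if $l<k$. Dominated convergence in \eqref{flux} now gives, in $L^2(\gamma)$,
$$\lim_{\delta\to0}\lim_{N\to\infty}N^{-1/2}Sf(M,\cdot)=-\frac{2(1-e^{-3})}{3\sqrt\pi}\sum_l\Big(\sum_{k\le l}O_{lk}\Big)\zeta_l .$$
By \eqref{tri}, this is a Gaussian variable with standard deviation at least $c\sqrt K\log K$. So for small $\delta$ and all large $N$, we have $|Sf|>c\sqrt{KN}\log K$ on a set of measure at least $1/2$. Under the hypothesis of Lemma \ref{transfer} this forces $C_0\,\omega(e^{3KN})\ge c\sqrt{KN}\log K$. Since $K$ is arbitrary, we obtain the following.

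\begin{theorem}\label{noncentral}
If \eqref{W} holds with one constant for all symmetric L\'evy processes on finite groups and all $\psi$, then $\omega(t)/\sqrt{\log t}\to\infty$ as $t\to\infty$.
\end{theorem}

\section{$\R^n$, revisited}

Let $P_s=e^{s\Delta}$ on $\R^n$, with kernel $h_s$. Then $\nabla_Y=\sqrt2\,\nabla$, and we write $S_A=S_{A,0}$.

Lower bounds may be proved on flat tori. Indeed, suppose that $S$ commutes with a lattice of translations and has a kernel dominated by an integrable convolution kernel. Let $f$ be bounded and periodic. Then $\|S(f\one_Q)-Sf\|_{L^1(Q)}=o(|Q|)$ for large cubes $Q$. So the weak type constant of $S$ on $\R^n$ is at least its constant on the torus.

\subsection{Variable coefficients}

\begin{theorem}\label{sqrtn}
For every $n\ge1$,
$$c\sqrt n\le\sup_{\|A\|\le1}\|S_A\|_{L^1(\R^n)\to L^{1,\infty}(\R^n)}\le C\sqrt n .$$
\end{theorem}

\begin{proof}
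For the upper bound we use the notation of \S3. Let $\Omega=\{f^*>\lambda\}$. By \cite[Theorem 1.2]{SS}, $\lambda|\Omega|\le C\log(1+n)\|f\|_1$. Let $g$ vanish on $\Omega$. We apply Lemma \ref{split} with $\beta(r)=(1+n^{-1}\log(r/\lambda))^2$, for which $\mathcal H_\beta\le n+1$.

Suppose that $y\notin\Omega$ and $u_s(x)>\lambda$, and put $\varrho=|x-y|^2/(4ns)$. The formula for the heat kernel gives $u_s(x)\le2^{n/2}e^{n\varrho}u_{2s}(y)\le e^{n(1+\varrho)}\lambda$. Hence $\beta(u_s(x))\le(2+\varrho)^2$. With $\kappa=1+1/n$, the same formula gives $h_s(x-y)\le\sqrt e\,e^{-\varrho/2}h_{\kappa s}(x-y)$. Therefore
$$\beta(u_s(x))\,h_s(x-y)\le Ch_{\kappa s}(x-y).$$
By \eqref{rev} and \eqref{fru},
$$W_\beta\le C\int_0^\infty\langle P_{\kappa s}U_s,g^2\rangle\frac{ds}s\le C\|f\|_1 .$$
So \eqref{dual} holds with $I=\sqrt n\|f\|_1$, and the upper bound follows.

For the lower bound we may assume that $n=d+1$ is large, since $S_I$ is the identity. On $\T^d\times\T$ take $f(x,y)=\widetilde\rho_1(x)$, as in \S4.1. Let $A$ be the rank one matrix which sends $\nabla u_s$ to $\cos y\,|\nabla u_s|e_n$ when $s\in[3,4]$ and $\nabla u_s\ne0$. Let $A=0$ otherwise. Integration by parts in $y$ gives
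$$S_Af=2\sqrt d\,\sin y\,F(x),\qquad F=d^{-1/2}\int_3^4e^{-s}P_s|\nabla u_s|\,ds .$$
For $a=e^{-s}$, the function $h=d^{-1/2}\nabla\rho_a$ satisfies $|h|\le\rho_a$ and $\|h\|_1\ge d^{-1}\sum_i\|\partial_i\rho_a\|_1=2a/\pi$. Also $d^{-1/2}P_s|\nabla u_s|\le u_{2s}$. So Lemma \ref{riesz} gives $\E\int F\ge c$ and $\E\int F^2\le2$. By the Paley--Zygmund inequality, \eqref{big} holds for some choice of the points $\xi_j$.
\end{proof}

\subsection{Multipliers of Laplace transform-type}
If $A(s)=a(2s)I$ with $|a|\le1$, then $S_A$ is the Fourier multiplier
$$m_a(L)=\int_0^\infty a(t)Le^{-tL}dt,\qquad L=-\Delta .$$
The next example uses bumps which stay concentrated until a prescribed time. This device goes back to the counterexamples of Ornstein \cite{Orn} and Tao \cite{Tao} in ergodic theory.

\begin{theorem}\label{laplace}
We have $\sup_{|a|\le1}\|m_a(-\Delta)\|_{L^1(\R^n)\to L^{1,\infty}(\R^n)}\to\infty$ as $n\to\infty$.
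\end{theorem}

\begin{proof}
Fix a large $K$, put $\eta=K^{-1/4}$, and let $B$ be large. Let $R$ be the diagonal matrix with entries $R_k=B^{-2k}$, $1\le k\le K$. Let $r_k=B^{2k-1}$ for $1\le k\le K+1$. For $\e\in\{\pm1\}^K$ choose distinct positive multiples $T_\e$ of $B^{2K+2}$. Put $a=\e_k$ on $[T_\e+r_k,T_\e+r_{k+1})$ for $1\le k\le K$, and $a=0$ elsewhere. Then
$$m_a(L)=\sum_\e\sum_{k=1}^K\e_k\big(P_{T_\e+r_k}-P_{T_\e+r_{k+1}}\big).$$

For $n\ge KN$, consider a flat $n$-torus with angular coordinates that include $x_{ki}$, $k\le K$, $i\le N$. Choose the periods so that $\cos x_{ki}$ has eigenvalue $R_k$. For $h\in\R^K$ let
$$F_h=\prod_{k,i}\big(1+h_k\sqrt{2/N}\cos x_{ki}\big),\qquad\text{so that}\quad P_tF_h=F_{e^{-tR}h}.$$
For large $N$ the function $F_h$ is positive with integral one. As $N\to\infty$, any finitely many $F_h$ converge jointly in law to $\mathcal E(h)=\exp(h\cdot g-|h|^2/2)$, where $g$ is a standard Gaussian vector. Take
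$$f=2^{-K}\sum_\e F_{h_\e},\qquad h_\e=\eta\,e^{T_\e R}\e,$$
so that $\|f\|_1=1$. Let $N\to\infty$ and then $B\to\infty$, and consider $e^{-tR}h_\e$ at $t=T_{\e'}+r_k$.

If $T_{\e'}<T_\e$, its length tends to infinity, so $\mathcal E(e^{-tR}h_\e)\to0$ in probability. If $T_{\e'}>T_\e$, it tends to $0$, and these terms cancel in pairs. If $\e'=\e$, it tends to $\eta(0,\dots,0,\e_k,\dots,\e_K)$. Averaging over $\e$, we find that $m_a(L)f$ converges in law to
$$Z=e^{-\eta^2/2}\sum_{k=1}^K\sinh(\eta g_k)\,\Pi_k,\qquad\Pi_k=\prod_{i>k}e^{-\eta^2/2}\cosh(\eta g_i).$$
The variables $\log\cosh(\eta g_i)-\eta^2/2$ have mean and variance $O(\eta^4)=O(1/K)$. By Kolmogorov's inequality, $\min_k\Pi_k\ge c$ with probability at least $3/4$. Also $\sum_kg_k^2\ge K/2$ with probability at least $3/4$. Conditionally on the $|g_k|$, the variable $Z$ is a Rademacher sum. On the intersection of these two events its conditional variance is at least $c\eta^2K$. The Paley--Zygmund inequality gives $\Prob(|Z|>cK^{1/4})\ge c$. So the supremum in the theorem is at least $cK^{1/4}$ for all large $n$.
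\end{proof}

\end{document}
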